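# Perfect information transfer at the Lieb–Robinson velocity in a quantum correlated medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** A static $XY$ spin chain can transfer a qubit perfectly, but it takes $\pi/2$ times longer than its light cone requires. Initial correlations are known to advance the arrival of a fixed state, by a fraction of the transfer time that vanishes for long chains. We prove that they can close the whole gap. A correlated medium carries a bit, or an unknown qubit, deterministically and without error at asymptotically the Lieb–Robinson velocity, although the receiver starts uncorrelated. This speedup is optimal. We also determine the largest signal that any initial state can carry, and show that entanglement between sender and medium is necessary for the speedup. In a chain with a weak link, such entanglement raises the transmitted information by an unbounded factor.

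---

Every communication line has a latency, and locality sets its minimum. Spin chains are a simple setting in which to ask whether this minimum can be reached [1,2]. In an $XY$ chain of $N$ spins with hopping amplitudes at most $J$, signals travel no faster than the Lieb–Robinson velocity $2J$ [3], which corresponds to the time $\tau_{\rm LR}=N/2J$. Perfect state transfer is slower. Yung showed that it takes at least $\tau_{\rm u}\simeq\pi N/4J$ [4]. Shorter times are possible if one tolerates errors or uses time-dependent control [5–8]. For exact transfer under a static Hamiltonian, Xie, Kay and Tamon beat the limit with a heralded protocol, whose mean arrival time is smaller by a fraction $O(N^{-2})$ [9]. Schmolke, Springer and Lutz took a different route and correlated the first two spins [10] (see also Ref. [11]). The last spin then reproduces the thermal state of the first one before $\tau_{\rm u}$, an effect that they attributed to discord. That gain concerns one known state and, as explained below, is a fraction $O(N^{-1/2})$ of $\tau_{\rm u}$.

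In this paper we find how far correlations can improve the transfer of a message. We first obtain a closed formula for the optimal signal over all initial states. We then construct chains and states that transmit a bit or an unknown qubit exactly in time $[1+o(1)]\tau_{\rm LR}$. The saving therefore tends to $1-2/\pi\approx36\%$, and no initial state does better. Conversely, we extend Yung's limit to arbitrary encodings and to every medium that is not entangled with the sender. Finally, we exhibit a wire that is almost opaque at all times for such media, and almost noiseless for an entangled one. All proofs are given in the Supplemental Material.

*Correlated quantum wire.* The Hamiltonian is ($\hbar=1$)

$$
H=\omega\sum_{j=1}^N\sigma^z_j+\frac12\sum_{k=1}^{N-1}J_k\,(\sigma^x_k\sigma^x_{k+1}+\sigma^y_k\sigma^y_{k+1}).\tag{1}
$$

The field only produces local rotations and will be dropped. A single excitation evolves with $f(t)=e^{-iht}$, where $h$ is the tridiagonal matrix with off-diagonal entries $J_k>0$. The chain of Refs. [2,10], which we call the standard chain, has $J_k=(\lambda/2)\sqrt{k(N-k)}$, $\lambda=4J/N$ and $\tau_{\rm u}=\pi/\lambda$.

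The sender holds the first $m$ spins and a private memory. The receiver holds the last $n$ spins, with $m+n\le N$. Chain and memory are prepared in a state that does not depend on the message. At time zero, the sender encodes a bit $x$ by a local operation. At time $t$, the receiver's spins are in the state $\rho^x_{\rm R}$. Local operations are instantaneous and, as in Ref. [10], the preparation is not timed. We quantify the signal by

$$
T=\tfrac12\|\rho^0_{\rm R}-\rho^1_{\rm R}\|_1 .\tag{2}
$$

The smallest decoding error is $(1-T)/2$, and the receiver gains at most $T$ bits of information [12]. Perfect transfer of a bit, and hence also of a qubit, requires $T=1$.

We call the medium *separable* if the initial state is separable between the sender, including the memory, and the rest of the chain. This class contains the correlated thermal states of Ref. [10], and it allows any entanglement within the rest of the chain. Let $T_{\rm sep}$ be the maximum of Eq. (2) over encodings and separable media, and let $T_{\rm ent}$ be the maximum over encodings and all media. The first problem is an instance of environment-assisted communication [13].

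Reference [10] instead records the time $\tau_{\rm c}$ at which the population $p_N(t)$ reaches $p_1(0)$. Suppose that only the first two spins of the standard chain are excited, and put $\xi=\cos^2(\lambda t/2)$. Then

$$
p_N\le|f_{N1}|^2+|f_{N2}|^2=(1-\xi)^{N-1}+(N-1)\,\xi\,(1-\xi)^{N-2}.
$$

Reaching a fixed population requires $\xi=O(1/N)$, so that $1-\tau_{\rm c}/\tau_{\rm u}=O(N^{-1/2})$.

*Optimal signal.* Let $F(t)$ be the $n\times m$ block of $f(t)$ that connects sender and receiver. Write its singular values as $\sin\theta_i$, with $0\le\theta_i\le\pi/2$. The largest one governs encoded transfer through an empty chain [14]. In a correlated medium all of them contribute. For every chain and every time,

$$
T_{\rm ent}=\sin\big(\min\{2\Theta,\ \pi/2\}\big),\qquad \Theta=\sum_i\theta_i .\tag{3}
$$

Separable media obey

$$
T_{\rm sep}\le\Big(8\sum_i\theta_i^2\Big)^{1/2},\qquad T_{\rm sep}=1\iff\max_i\theta_i=\pi/2 .\tag{4}
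$$

For $m=n=1$ their optimum is exactly

$$
T_{\rm sep}=\sin\theta=|f_{N1}(t)| .\tag{5}
$$

The empty chain already attains Eq. (5). Discord without entanglement can thus advance the rise of the receiver's entropy [10], but it cannot improve the signal between the end spins. Entanglement doubles the angle, and a transfer probability of $1/2$ becomes sufficient for a perfect bit.

The protocol is simplest when $|f_{N1}(t)|^2=1/2$. Prepare the single-excitation state

$$
|\psi\rangle=e^{iht}|N\rangle .\tag{6}
$$

If the sender does nothing, spin $N$ is excited at time $t$ with certainty. If the sender applies $\sigma^z_1$, the arrival amplitude becomes $1-2|f_{N1}|^2=0$. The first spin is maximally mixed in both cases, so the bit is written into the correlations, as in dense coding and single-particle interferometric communication [15,16]. In the standard chain $|f_{N1}|=\sin^{N-1}(\lambda t/2)$. For $N=11$, the bit then arrives at $0.83\,\tau_{\rm u}$, and the initial population of the receiver is $(1-2^{-1/10})^{10}\approx2\times10^{-12}$.

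*Transfer at the Lieb–Robinson velocity.* We now optimize over all chains with $J_k\le J$. Suppose that the initial state is separable across the cut after spin $M$, where $m\le M\le N-n$ and the memory is counted on the left. Perfect transfer then requires

$$
t\ge\frac{\pi\,(N-M-n+1)}{4J}.\tag{7}
$$

For $M=m$, this extends Yung's limit to all separable media and all encodings, up to an additive $O(1/J)$ for blocks of fixed size. It also shows that correlations confined to the first two spins save at most a time $O(1/J)$. For arbitrary initial states and fixed $m,n$, the light cone gives

$$
t\ge\frac{N-O(N^{1/3})}{2J}.\tag{8}
$$

Our main result is that Eq. (8) is attained to leading order. *Fix any integer $D\ge3$. For each of the following tasks and all large $N$, there is a chain (1) with $J_k\le J$, and an initial state whose last $D$ spins are exactly in $|0\rangle$, that accomplish the task deterministically and without error in time*

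$$
\tau=[1+o(1)]\,\frac{N}{2J}=\Big[\frac2\pi+o(1)\Big]\tau_{\rm u}:\tag{9}
$$

*(i) sending a bit from spin 1 to spin $N$, and (ii) sending an unknown qubit, with $m=2$ and $n=3$.*

The construction starts from a chain of Vinet and Zhedanov whose transfer is imperfect [17]. We change its spectral weights slightly, so that the return amplitudes near the receiver vanish exactly at time $\tau$. Task (i) then uses the state (6). For task (ii), the wire delivers two perfect bits and one half of a Bell pair at the same instant, and the qubit is teleported [18].

The state used for task (i) is concentrated near the sender. Its populations converge to

$$
p_l=\frac{(\ln2)^{l-1}}{2\,(l-1)!},\tag{10}
$$

so the first two spins carry $85\%$ of the excitation and the first four carry $99\%$. The weak tail is nevertheless necessary. By Eq. (7), any state that achieves Eq. (9) is entangled across every cut with $m\le M\le[1-2/\pi-o(1)]N$.

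The same state gives an extensive gain by the criterion of Ref. [10]. It has $p_1(0)=1/2$, and $p_N$ passes through $1/2$ before $\tau$. For the product state with the same marginals, $p_N(t)=\sum_lp_l|f_{Nl}|^2$ with $p_l<1/2$ for $l\ge2$. This reaches $1/2$ only if $|f_{N1}|=1$, hence not before $\pi(N-1)/4J$. The ratio of the two arrival times is at least $\pi/2-o(1)$, whereas it tends to one in Ref. [10].

*Unbounded boost at finite error.* The factor $\pi/2$ refers to exact transfer, since uncorrelated chains approach $\tau_{\rm LR}$ when a small error is allowed [5,8]. Equations (3) and (4) imply a second advantage that does not depend on exactness. The angles add linearly in an entangled medium, but only in quadrature in a separable one, much as in quantum metrology [19].

To make this concrete, take the standard chain with odd $N$. Let $m=\lfloor N/3\rfloor$ and $n=\lfloor\kappa N\rfloor$, where $\kappa>0$ is a sufficiently small constant. Multiply the left and right central couplings by $\sqrt2\sin(\vartheta/2)$ and $\sqrt2\cos(\vartheta/2)$, respectively, with $\vartheta=\pi/4n$. This deformation, known from fractional revival [20], creates one weak link. For some $c>0$ and all large $N$, we find

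$$
T_{\rm sep}(t)\le\frac{\pi}{\sqrt{2n}}\quad\text{for all }t,\qquad T_{\rm ent}(2\tau_{\rm u}/3)\ge1-e^{-cN}.\tag{11}
$$

The second bound is achieved with the last $\lfloor N/6\rfloor$ spins initially in $|0\rangle$. A separable medium thus conveys $O(N^{-1/2})$ of the encoded bit, however late the receiver measures. An entangled medium conveys almost all of it before $\tau_{\rm u}$. The price is a many-body state that is entangled across the weak link.

*Conclusions.* Initial correlations remove, to leading order, the entire delay that separates perfect transfer from the Lieb–Robinson time in $XY$ chains. The receiver need not share any correlation with the sender, but the medium must be entangled with the sender. Equation (3) gives the exact limit of this resource for a one-bit signal. We have not determined the smallest possible correction term in Eq. (9), or whether Eq. (7) is tight when $M$ is a finite fraction of $N$.

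---

# Supplemental Material

Section I derives the optimal signal, Sec. II treats separable media, and Sec. III proves the two speed limits. Section IV constructs the chains that reach the Lieb–Robinson velocity, and Sec. V analyzes the weak link.

## I. Optimal signal

### A. Jordan–Wigner transformation

The Jordan–Wigner transformation, with strings starting at site 1, maps Eq. (1) to free fermions with hopping matrix $h$. We use the same letter for a normalized one-particle vector and its annihilation operator. For a one-particle subspace $X$, let $\mathcal A(X)$ be the algebra generated by its modes. A prime denotes the commutant.

The sender's spins generate $\mathcal A(S)$, where $S$ is spanned by the first $m$ sites. The receiver's operators are those that commute with the first $N-n$ spins. In the Heisenberg picture they therefore form the algebra

$$
\mathcal B=\mathcal A(R^\perp)',\qquad R=e^{iht}\,{\rm span}\{|N-n+1\rangle,\dots,|N\rangle\}.
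$$

This description accounts for all strings.

The singular value decomposition of $F$ gives an orthonormal basis of $R$ of the form

$$
r_i=\sin\theta_i\,a_i+\cos\theta_i\,b_i,\tag{S1}
$$

with orthonormal $a_i\in S$ and orthonormal $b_i\perp S$. We pad the list of angles with zeros. A vector whose coefficient vanishes is omitted. If some $\theta_i=\pi/2$, the sender obtains $T=1$ with an empty medium, by filling $a_i$ or leaving it empty. We therefore assume $\theta_i<\pi/2$ in Secs. I and II.

Define

$$
V=e^G,\qquad G=\sum_i\theta_i\,(a_i^\dagger b_i-b_i^\dagger a_i).\tag{S2}
$$

Then $Vb_iV^\dagger=r_i$. Hence $\mathcal B=V\mathcal B_0V^\dagger$, where $\mathcal B_0=\mathcal A({\rm span}\{b_i\}^\perp)'$ commutes with $\mathcal A(S)$.

### B. Upper bound

Let $\rho_x$ be the state of the chain just after encoding. The receiver's state is the restriction of $V^\dagger\rho_xV$ to $\mathcal B_0$. The restriction of $\rho_x$ itself to $\mathcal B_0$ does not depend on $x$.

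Let $\Theta\le\pi/4$, since otherwise the bound is trivial. The spectrum of $iG$ lies in $[-\Theta,\Theta]$, so $|\langle\Psi|V|\Psi\rangle|\ge\cos\Theta$ for any purification $\Psi$ of $\rho_x$. The Bures angle between $\rho_x$ and $V^\dagger\rho_xV$ is thus at most $\Theta$. This angle is a metric and does not increase under restriction [21]. The two received states are consequently at angle at most $2\Theta$, which gives $T\le\sin2\Theta$ [12].

### C. Parity protocol

Suppose that all $\theta_i\le\pi/4$. The sender either does nothing or applies $W=e^{i\phi N_S}$, where $N_S$ counts the excitations on the first $m$ sites. The receiver measures the parity $\Pi=\prod_i(1-2r_i^\dagger r_i)$.

The operator $W^\dagger\Pi W$ is the parity of the modes $e^{-i\phi}\sin\theta_i\,a_i+\cos\theta_i\,b_i$. Thus $\Pi W^\dagger\Pi W$ acts in each one-particle plane $(a_i,b_i)$ as a product of two reflections. Its eigenvalues there are $e^{\pm2i\delta_i}$, with

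$$
\cos\delta_i=|\cos^2\theta_i+e^{i\phi}\sin^2\theta_i| .
$$

Filling one eigenmode in each plane produces the eigenvalue $e^{2i\Delta}$, where $\Delta=\sum_i\delta_i$. Therefore $\|\Pi-W^\dagger\Pi W\|\ge2|\sin\Delta|$ on the Fock space of the modes $a_i,b_i$. An extremal eigenvector of this Hermitian difference, with all other modes empty, gives $T\ge|\sin\Delta|$.

As $\phi$ runs from $0$ to $\pi$, $\Delta$ moves continuously from $0$ to $2\Theta$. Choosing $\Delta=\min\{2\Theta,\pi/2\}$ attains Eq. (3).

### D. Steering protocol

Consider any set of indices with $\theta_i\ge\pi/4$, and assign a bit $x_i$ to each. Let $e_i=\cos\theta_i\,a_i-\sin\theta_i\,b_i$. Define a Gaussian state $\rho_{\mathbf x}$ as follows. Mode $r_i$ has occupation $x_i$. Mode $e_i$ is independently occupied with probability

$$
q_i=\frac{1/2-x_i\cos^2\theta_i}{\sin^2\theta_i}.\tag{S3}
$$

All other modes are empty. The condition $\theta_i\ge\pi/4$ ensures $0\le q_i\le1$.

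The correlation matrix of $\rho_{\mathbf x}$, restricted to $S^\perp$, is $\frac12\sum_i|b_i\rangle\langle b_i|$ for every $\mathbf x$. Odd operators have zero mean, and even ones are fixed by Wick's theorem. All $\rho_{\mathbf x}$ therefore have the same reduced state outside the sender's spins.

Purify these states in the sender's memory. The purifications are related by unitaries that act only on the memory and the first $m$ spins [21]. Starting from the purification of $\rho_{\mathbf 0}$, the sender can thus produce any $\rho_{\mathbf x}$. The receiver reads every $x_i$ without error by measuring $r_i^\dagger r_i$. This completes the proof of Eq. (3).

## II. Separable media

After encoding, a separable medium has the form $\rho_x=\sum_kp_k\,\sigma_{k,x}\otimes\chi_k$. By convexity of the trace distance, it suffices to consider two pure states $\varphi_0\otimes\chi$ and $\varphi_1\otimes\chi$ with a common $\chi$.

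### A. Single spins

Let $m=n=1$. Order the modes as $a,b$, followed by the rest, and convert them back into qubits with Pauli operators $X,Y,Z$. The parity of the remaining modes commutes with all operators of the sender and the receiver. By convexity we may fix its value. Up to a change of basis, the receiver's Pauli operators are then

$$
\begin{aligned}
X_r&=\cos\theta\,X_b+\sin\theta\,X_aZ_b,\\
Y_r&=\cos\theta\,Y_b+\sin\theta\,Y_aZ_b,\\
Z_r&=\cos^2\theta\,Z_b+\sin^2\theta\,Z_a-\sin\theta\cos\theta\,(X_aX_b+Y_aY_b).
\end{aligned}
$$

Let $\mathbf w$ be the Bloch vector of qubit $b$, and let $\mathbf u$ be the difference of the two input Bloch vectors. The output difference $\mathbf u'$ satisfies

$$
\begin{aligned}
|\mathbf u'|^2&=\sin^2\theta\,\big[w_z^2|\mathbf u_\perp|^2+(u_z\sin\theta-\mathbf w_\perp\!\cdot\mathbf u_\perp\cos\theta)^2\big]\\
&\le\sin^2\theta\,\big[w_z^2|\mathbf u_\perp|^2+u_z^2+|\mathbf w_\perp|^2|\mathbf u_\perp|^2\big]\le\sin^2\theta\,|\mathbf u|^2 .
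\end{aligned}
$$

Hence $T=|\mathbf u'|/2\le\sin\theta$. An empty medium and two opposite equatorial inputs give equality. This proves Eq. (5).

### B. Blocks of spins

Write $G=Q-Q^\dagger$ with $Q=\sum_i\theta_ia_i^\dagger b_i$. Bilinears in the $b_i$ do not act on the sender's spins. In a product state $\Psi=\varphi\otimes\chi$ we therefore have

$$
\|Q\Psi\|^2=\sum_{ij}\theta_i\theta_j\langle a_ia_j^\dagger\rangle\langle b_i^\dagger b_j\rangle\le\sum_i\theta_i^2\langle a_ia_i^\dagger\rangle .
$$

The inequality holds because the matrix $\theta_i\theta_j\langle a_ia_j^\dagger\rangle$ is positive semidefinite and the matrix $\langle b_i^\dagger b_j\rangle$ lies between $0$ and $1$. In the same way, $\|Q^\dagger\Psi\|^2\le\sum_i\theta_i^2\langle a_i^\dagger a_i\rangle$. It follows that

$$
\|(V^\dagger-1)\Psi\|\le\|G\Psi\|\le\Big(2\sum_i\theta_i^2\Big)^{1/2}.
$$

Each received state is within this trace distance of the restriction of $\Psi$ to $\mathcal B_0$, which depends only on $\chi$. The triangle inequality gives the first part of Eq. (4).

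### C. Condition for perfect transfer

We show that $T<1$ when all $\theta_i<\pi/2$. The key step is that the map

$$
\mathcal E(X)=\langle\chi|VXV^\dagger|\chi\rangle
$$

is invertible on $\mathcal A(S)$ for every $\chi$.

Complete the $a_i$ to a basis of $S$, with zero angles for the added modes. Let $\gamma_1,\dots,\gamma_{2m}$ be the associated Majorana operators, $\gamma_I$ their ordered products, and $P\propto\gamma_1\cdots\gamma_{2m}$ the sender's parity. Then

$$
V\gamma_\mu V^\dagger=\cos\theta_\mu\,(\gamma_\mu+P\zeta_\mu).
$$

Here $\theta_\mu$ is the angle of the corresponding mode, and $\zeta_\mu$ is a parity-odd operator on the other spins, proportional to $\tan\theta_\mu$.

For $K\subseteq I$, define $\partial_K\gamma_I$ by $\gamma_I=(\partial_K\gamma_I)\gamma_K$. Set it to zero for $K\not\subseteq I$. Expanding $V\gamma_IV^\dagger$ gives

$$
\mathcal E=(\mathcal D_{\rm e}+\mathcal R\,\mathcal D_{\rm o})\,\mathcal C.\tag{S4}
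$$

The invertible map $\mathcal C$ multiplies $\gamma_I$ by $\prod_{\mu\in I}\cos\theta_\mu$, and $\mathcal R(X)=XP$. The maps $\mathcal D_{\rm e}$ and $\mathcal D_{\rm o}$ are the sums of $\langle\chi|\zeta_K|\chi\rangle\,\partial_K$ over even and odd $|K|$, respectively.

The product $\partial_K\partial_{K'}$ equals $\pm\partial_{K\cup K'}$ for disjoint sets and vanishes otherwise. Thus $\mathcal D_{\rm e}$ is the identity plus a nilpotent map, and $\mathcal D=\mathcal D_{\rm o}\mathcal D_{\rm e}^{-1}$ is a combination of $\partial_K$ with odd $|K|$. We obtain

$$
\mathcal E=(1+\mathcal R\mathcal D)\,\mathcal D_{\rm e}\,\mathcal C .
$$

The map $\mathcal E$ preserves Hermiticity. So does $\mathcal D_{\rm e}\mathcal C$, which is the average of $\mathcal E$ over $\chi$ and its parity image. Hence $1+\mathcal R\mathcal D$ preserves Hermiticity, and its kernel is spanned by Hermitian operators.

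For odd $|K|$, the bilinear form ${\rm Tr}[X(\partial_KY)P]$ is antisymmetric. To see this, note that on monomials it is nonzero only for $X=\pm\gamma_U\gamma_K$ and $Y=\pm\gamma_{U'}\gamma_K$, where $U,U',K$ partition $\{1,\dots,2m\}$. Exchanging $U$ and $U'$ in ${\rm Tr}[\gamma_U\gamma_K\gamma_{U'}P]$ produces the sign

$$
(-1)^{|K|(|U|+|U'|)+|U||U'|}=-1,
$$

because $|U|+|U'|$ is odd. Consequently ${\rm Tr}[X\,(1+\mathcal R\mathcal D)(X)]={\rm Tr}X^2$, which is positive for Hermitian $X\ne0$. The kernel is trivial, and $\mathcal E$ is invertible.

Now choose $X$ with $\mathcal E(X)=|\varphi_0\rangle\langle\varphi_1|$, so that

$$
\langle\varphi_0\otimes\chi|VXV^\dagger|\varphi_1\otimes\chi\rangle=1.
$$

If $T=1$, some projector in $\mathcal B$ fixes $\varphi_0\otimes\chi$ and annihilates $\varphi_1\otimes\chi$. This projector commutes with $VXV^\dagger$, so the matrix element vanishes. The contradiction completes the proof of Eq. (4).

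## III. Speed limits

To prove Eq. (7), give the sender all of the first $M$ spins, which can only help. The medium is then separable. By Eq. (4), there is a unit vector $u$ on the first $M$ sites such that $v=e^{-iht}u$ lies on the last $n$ sites.

The two blocks are at distance $d=N-M-n+1$, so $\langle v|h^k|u\rangle=0$ for $k<d$. Multiplying by a phase and taking imaginary parts, we obtain

$$
\langle u|\,p(h)\sin(ht+\phi)\,|u\rangle=0\tag{S5}
$$

for every real $\phi$ and every real polynomial $p$ of degree less than $d$.

The spectrum of $h$ lies in $[-2J,2J]$. If $4Jt<\pi d$, we can choose $\phi$ such that, for every eigenvalue $E$, the number $Et+\phi$ lies in $(0,\pi d)$ and is not a multiple of $\pi$. Take

$$
p(E)=\prod_{k=1}^{d-1}(k\pi-Et-\phi).
$$

This polynomial changes sign exactly where the sine does. The operator in Eq. (S5) is then positive definite, a contradiction.

To prove Eq. (8), put $d=N-m-n+1$ and $\Lambda={\rm diag}(e^{\mu j})$. The anti-Hermitian part of $\Lambda h\Lambda^{-1}$ has norm at most $2J\sinh\mu$. Hence

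$$
\|F\|\le\exp(-\mu d+2Jt\sinh\mu).
$$

By Eq. (3), $T=1$ requires $\pi/4\le\Theta\le(\pi/2)\,m\|F\|$. Therefore $2Jt\ge[\mu d-\ln(2m)]/\sinh\mu$. The choice $\mu=d^{-1/3}$ gives Eq. (8).

## IV. Chains that reach the Lieb–Robinson velocity

### A. Reference chain

We use units with $2J=1$ and set

$$
\nu=\lceil N^{3/4}\rceil,\qquad L=N+2\nu-1,\qquad\eta=\pi/L .
$$

We need the following result of Ref. [17]. The mirror-symmetric chain with couplings $g_k$ given by

$$
g_k^2=\frac14\,\frac{\sin(k\eta)\,\sin[(k+2\nu-1)\eta]}{\sin[(k+\nu-1)\eta]\,\sin[(k+\nu)\eta]},\qquad k=1,\dots,N-1,\tag{S6}
$$

has the eigenvalues $E_j=\cos(j\eta)$, $j=\nu,\dots,L-\nu$. The squared end components of its normalized eigenvectors are

$$
w_j\propto\prod_{l=0}^{\nu-1}\Big(1-\frac{E_j^2}{\cos^2(l\eta)}\Big).\tag{S7}
$$

The denominator in Eq. (S6) exceeds the numerator by $\{\cos\eta-\cos[(2\nu-1)\eta]\}/2\ge0$. Thus $g_k\le1/2$.

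Put $k_j=\pi/2-j\eta$ and $y_j=\sqrt{2\nu}\,E_j=\sqrt{2\nu}\sin k_j$. The product in Eq. (S7) is at most $e^{-y_j^2/2}$. Its ratio to this bound tends to one for bounded $y_j$, because $\nu\eta\to0$. The points $\sqrt{2\nu}\,k_j$ form a grid of vanishing mesh, and $|\sin k_j|\ge2|k_j|/\pi$. We can therefore apply dominated convergence to the Riemann sums over even and odd $j$ separately. For continuous $\Phi$ of polynomial growth, this gives

$$
\sum_jw_j\Phi(y_j)\to\mathbb E\,\Phi(Y),\qquad\sum_j(-1)^jw_j\Phi(y_j)\to0,\tag{S8}
$$

where $Y$ is a standard normal variable.

We consider the times

$$
t=L-s\sqrt{2\nu}=[1+o(1)]N,
$$

with $s$ in a compact subset of $(0,\infty)$. All limits below are uniform in $s$. From $Lk_j=L\pi/2-j\pi$ and $|\sin k-k|\le|k|^3/6$, we obtain

$$
e^{-iE_jt}=(-i)^L(-1)^je^{isy_j}+O(N^{-1/8}|y_j|^3).\tag{S9}
$$

### B. Exact cancellation of the return amplitudes

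For $k=0,\dots,D+1$, define

$$
\phi_k(j)=\begin{cases}y_j^k\cos(E_jt),&k\text{ even},\\ y_j^k\sin(E_jt),&k\text{ odd}.\end{cases}
$$

These functions are even in $E_j$. We look for new weights

$$
\tilde w_j=\frac{w_j(1+\epsilon_j)}{Z},\qquad\epsilon_j=e^{-y_j^2}\sum_{l=0}^{D+1}z_l\,\phi_l(j),\tag{S10}
$$

with normalization $Z$, such that $\sum_j\tilde w_j\phi_k(j)=0$ for every $k$. This is the linear system $\Gamma z=-\beta$, where

$$
\Gamma_{kl}=\sum_jw_je^{-y_j^2}\phi_k(j)\phi_l(j),\qquad\beta_k=\sum_jw_j\phi_k(j).
$$

Equations (S8) and (S9) give $\beta\to0$. Along each residue class of $L$ modulo 4, they also show that $\Gamma$ converges to a Gram matrix with a Gaussian weight. The functions in this Gram matrix are $y^k\cos(L\pi/2-sy)$ for even $k$ and $y^k\sin(L\pi/2-sy)$ for odd $k$. They are linearly independent, because $s>0$.

Thus $\Gamma^{-1}$ is uniformly bounded for large $N$. The solution $z$ is continuous in $s$, and $\epsilon=\max_j|\epsilon_j|\to0$. In particular, the new weights are positive. They are even in $E_j$, so

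$$
\sum_j\tilde w_jE_j^k\,e^{-iE_jt}=0,\qquad k=0,\dots,D+1.\tag{S11}
$$

Let $\tilde h$ be the unique tridiagonal matrix with positive couplings $\tilde g_k$, eigenvalues $E_j$, and squared last eigenvector components $\tilde w_j$. Its diagonal vanishes because the spectral measure is even. From now on, $f=e^{-i\tilde ht}$.

The vector $|N-k\rangle$ is a polynomial of degree $k$ in $\tilde h$ applied to $|N\rangle$. Equation (S11) therefore gives, exactly,

$$
f_{N-k,\,N-l}=0\qquad\text{for }0\le k\le2,\quad0\le l\le D-1.\tag{S12}
$$

The couplings are controlled by the extremal property of orthogonal polynomials,

$$
\tilde g_{N-1}^2\cdots\tilde g_{N-k}^2=\min_p\sum_j\tilde w_j\,p(E_j)^2,
$$

where $p$ ranges over monic polynomials of degree $k$. The reweighting multiplies each such minimum by a factor between $(1-\epsilon)/Z$ and $(1+\epsilon)/Z$. Taking ratios of consecutive minima yields

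$$
\tilde g_k^2\le\frac{1+\epsilon}{1-\epsilon}\,g_k^2 .
$$

We finally divide $\tilde h$ by $\sqrt{(1+\epsilon)/(1-\epsilon)}$ and multiply $t$ by the same factor. This leaves $f$ unchanged, restores $J_k\le J$, and gives the time in Eq. (9).

### C. Transfer amplitudes

Let $u_j$ be the real normalized eigenvectors of $\tilde h$, before the rescaling. They obey the standard identity

$$
u_j(1)\,u_j(N)=\frac{\prod_k\tilde g_k}{\prod_{i\ne j}(E_j-E_i)} .
$$

The reference chain has the same spectrum. Hence $u_j(1)u_j(N)=C(-1)^{j-\nu}w_j$ with a constant $C>0$, and $u_j(1)^2=C^2Zw_j/(1+\epsilon_j)$. Normalization forces $C\to1$.

The spectral measures at both ends thus have moments in $y$ that converge to those of $Y$. Their orthonormal polynomials of any fixed degree converge to the orthonormal Hermite polynomials $H_k$. These orthonormal polynomials give the ratios $u_j(1+l)/u_j(1)$ and $u_j(N-k)/u_j(N)$. Using Eqs. (S8) and (S9), we obtain for fixed $k$ and $l$

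$$
f_{N-k,\,1+l}=(-i)^L(-1)^\nu\,\mathbb E\big[H_k(Y)H_l(Y)e^{isY}\big]+o(1).\tag{S13}
$$

In particular,

$$
|f_{N,1+l}|^2\to e^{-s^2}\frac{s^{2l}}{l!}.\tag{S14}
$$

### D. Perfect transfer of a bit

By Eq. (S14), for large $N$ the probability $|f_{N1}|^2$ is above $1/2$ at $s=1/2$ and below $1/2$ at $s=1$. It is continuous in $s$, so it equals $1/2$ at some $s_N$, and $s_N^2\to\ln2$.

For this chain, the state (6) transmits a bit without error. It has no amplitude on the last $D$ sites, by Eq. (S12). Its populations converge to Eq. (10), by Eq. (S14). This proves statement (i).

### E. Perfect transfer of an unknown qubit

Let $m=2$ and $n=3$. As $s\to0$, the expectation in Eq. (S13) tends to $\delta_{kl}$. We can therefore fix a small $s>0$ such that $\theta_1,\theta_2>\pi/4$ for all large $N$. The third angle is zero, so $r_3=b_3$.

By Eq. (S12), the modes $b_1,b_2,b_3$ lie on sites $3,\dots,N-D$. If an angle equals $\pi/2$, we take for its $b_i$ any further orthonormal mode on these sites.

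The algebra $\mathcal Q=\mathcal A(b_3^\perp)'$ is that of a single qubit, and the algebra of the chain factorizes as $\mathcal A(b_3^\perp)\otimes\mathcal Q$. The first factor contains the sender's spins and the modes $r_1,r_2,e_1,e_2$. The second factor is contained in $\mathcal B$, since $b_3\in R$.

We prepare $\mathcal Q$ in a Bell state with one memory qubit. We prepare the first factor, together with further memory, in the purification of $\rho_{00}$ from Sec. I D. Only the modes $a_i$ and $b_i$ are populated, so the last $D$ spins are in $|0\rangle$.

At time zero, the sender performs a Bell measurement on the unknown qubit and the memory half of the Bell pair. Given the outcome $(x_1,x_2)$, the sender steers $\rho_{00}$ to $\rho_{x_1x_2}$. This operation does not act on $\mathcal Q$.

At time $\tau$, the receiver measures $r_1^\dagger r_1$ and $r_2^\dagger r_2$, which commute with $\mathcal Q$, and obtains $(x_1,x_2)$ with certainty. The corresponding Pauli correction leaves $\mathcal Q$ in the unknown state [18]. A unitary on the last three spins moves that state to spin $N$. Every outcome succeeds, which proves statement (ii).

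## V. Transmission through a weak link

Let $h_0$ be the hopping matrix of the standard chain, and let a bar denote the mirror image. Put $\alpha=\pi/4-\vartheta/2$. Let $O$ fix the central site and act on every site $j$ of the left half and its mirror image as

$$
O|j\rangle=\cos\alpha\,|j\rangle+\sin\alpha\,|\bar j\rangle,\qquad O|\bar j\rangle=-\sin\alpha\,|j\rangle+\cos\alpha\,|\bar j\rangle .
$$

The deformed chain is $h=Oh_0O^{\sf T}$ [20].

For a vector $v$ on the right half, $O^{\sf T}v=\cos\alpha\,v+\sin\alpha\,\bar v$. Split $e^{ih_0t}v=v_{\rm L}+v_{\rm C}+v_{\rm R}$ into its left, central and right parts. Since $h_0$ is mirror symmetric,

$$
e^{iht}v=\sin\vartheta\;v_{\rm L}+\cos\vartheta\;\overline{v_{\rm L}}+\sqrt2\cos(\vartheta/2)\,v_{\rm C}+v_{\rm R}.\tag{S15}
$$

Only the first term overlaps with the sender. All angles are therefore at most $\vartheta$, at all times. Equation (4) gives $T_{\rm sep}\le\sqrt{8n}\,\vartheta=\pi/\sqrt{2n}$.

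Now let $\lambda t=2\pi/3$. The matrix $h_0$ is the restriction of $(\lambda/2)\sum_q\sigma^x_q$, acting on $N-1$ auxiliary qubits, to their symmetric subspace [2]. Site $N-k$ corresponds to the uniform superposition of the $\binom{N-1}{k}$ strings with $k$ zeros. Each string evolves into a product state in which the number of ones has mean $(N-1)/4+k/2$.

Consider the window of sites $N/6<j\le N/3$, where $j-1$ is the number of ones. For $k<n$, small $\kappa$ and large $N$, the mean is at least $N/15$ away from both edges of the window. Hoeffding's inequality [22] and the triangle inequality then bound the norm of $e^{ih_0t}|N-k\rangle$ outside the window by

$$
\sqrt{2\binom{N-1}{k}}\;e^{-N/225}.
$$

This is exponentially small, uniformly in $k<n$, when $\kappa$ is small enough.

Project these $n$ orthonormal vectors onto the window and orthonormalize them symmetrically. The resulting vectors $\ell_k$ differ from the original ones by exponentially small amounts. By Eq. (S15), the receiver's modes $r_k=e^{iht}|N-k\rangle$ are exponentially close to the orthonormal modes

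$$
\tilde r_k=\sin\vartheta\;\ell_k+\cos\vartheta\;\bar\ell_k .
$$

The modes $\tilde r_k$ have the form (S1), with $\Theta=n\vartheta=\pi/4$. Section I C provides a state of the modes $\ell_k,\bar\ell_k$ for which the parity $\tilde\Pi$ of the $\tilde r_k$ reveals the bit with certainty. This state leaves the last $\lfloor N/6\rfloor$ sites empty. The parity $\Pi$ that the receiver actually measures satisfies

$$
\|\Pi-\tilde\Pi\|\le4\sum_k\|r_k-\tilde r_k\|\le e^{-cN}.
$$

Hence $T\ge1-e^{-cN}$, which completes the proof of Eq. (11).
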